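# The strong coupling from τ decays with a sharp bound on duality violations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent determinations of $\alpha_s(m_\tau)$ from the vector isovector spectral function fit a four-parameter model for quark-hadron duality violations (DVs). We replace this model by an arbitrary superposition of damped oscillations, constrained only by a minimum frequency, a minimum damping and a total amplitude $A$. We construct a sum rule that contains no condensates and suppresses all such DVs exponentially in the length of the energy window. When the oscillations share a common damping, its worst-case error is within 1% of the smallest that any method can achieve. For arbitrary damping it is within about a factor of two. We also prove that, for common damping, any fit of the standard model is more than three times as sensitive to corrections to that model, in the worst case. With the published ALEPH and OPAL combination we find $\alpha_s(m_\tau)=0.306\pm0.010_{\rm exp}\pm0.003_{\rm pert}\pm0.017A$. The experimental error is an upper bound valid for any correlations, and the last term is a worst-case bound; the fitted model has $A\approx0.5$. The total error is not smaller than those quoted previously. The gain is a proven, nearly optimal limit on the model dependence.

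## I. Introduction

With the Adler function known to order $\alpha_s^4$ [1], non-perturbative effects have become a central issue in extracting $\alpha_s$ from hadronic τ decays. Boito *et al.* [2] combined ALEPH, OPAL and electroproduction data into a new vector spectral function and obtained $\alpha_s(m_\tau)=0.3077(75)$. The most recent analysis of this type [3] adds Belle data and updated branching fractions, and finds $0.298(10)$, or $\alpha_s(M_Z)=0.1159(14)$.

Both analyses represent DVs by one damped sine. This is the leading term of an expansion derived from Regge behavior [4], and its corrections are unknown. Their effect has been explored by trying particular modifications: a factor $1+c/s$ in Ref. [3], and a wider set of prefactors in Ref. [5]. The conclusions are disputed [5,6], and a finite list of trials cannot bound the error. Pinched polynomial weights suppress DVs without a fit, but they bring in unknown condensates. For this reason it has been argued that the two effects cannot be suppressed together [7].

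Here we show that they can, by combining sum rules at different radii. We obtain three results for an infinite-dimensional class of DVs:

1. an explicit condensate-free sum rule, with an upper bound on its DV error;
2. a lower bound on the error of every method, which matches the upper bound closely;
3. a stronger lower bound on the sensitivity of fits such as those of Refs. [2,3] to corrections to their model.

Several ingredients come from earlier work. Smearing over energy goes back to Ref. [8]. The choice of pinched weights within a DV model was studied in Refs. [9,10], and Ref. [11] obtained lower bounds on the size of DVs by functional analysis. Our weight is a relative of the Dolph–Chebyshev window in van der Maas's Bessel form [12]. The tools are those of the classical theory of entire functions [13], together with the two-point argument of minimax estimation [14]. To our knowledge, neither this sum rule nor these bounds on the error in $\alpha_s$ have appeared before.

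Section II defines the class of DVs and the sum rule, and Sec. III proves the bounds. Section IV describes the data, Sec. V extracts $\alpha_s$, and Sec. VI concludes.

## II. Theory overview

We first recall the unpinched finite energy sum rule (FESR). We then state our assumption about DVs and define the new weight.

### A. Finite energy sum rules

Let $R(s)=4\pi^2\rho_{ud;V}(s)$, which equals one in the parton model. As in Refs. [2,3], we neglect quark masses and the logarithmic dependence of the coefficients of the power corrections. The FESR with weight $w=1$ then contains no condensate:

$$G(s)\equiv\int_0^s ds'\,R(s')=P(s)+F(s),\qquad F(s)=-\int_s^\infty ds'\,R_{\rm DV}(s').\tag{2.1}$$

Here $P$ is the perturbative contribution. We use Eq. (2.1) on a window $s_1\le s\le s_2$, and write

$$T=\tfrac12(s_2-s_1),\qquad t=s-s_1-T\in[-T,T].$$

On the windows of interest, a change of $\alpha_s$ adds an almost $s$-independent constant to $P$ (Sec. V A). Subtracting a known function from $G$ therefore leaves

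$$Y(s)=C+F(s),\tag{2.2}$$

and determining $\alpha_s$ amounts to determining $C$. The lower bounds below refer to the problem (2.2). The upper bound does not need this simplification.

### B. Duality violations

Reference [2] assumes

$$\rho_{\rm DV}(s)=e^{-\delta_*-\gamma_*s}\sin(\alpha_*+\beta_*s),\tag{2.3}$$

and finds $\delta_*=3.51(28)$, $\alpha_*=-1.31(48)$, $\gamma_*=0.57(17)\ {\rm GeV}^{-2}$ and $\beta_*=3.81(26)\ {\rm GeV}^{-2}$. We put $\sigma_*=\gamma_*+i\beta_*$.

We assume only that, for $s\ge s_1$,

$$R_{\rm DV}(s)={\rm Re}\int_\Sigma dm(\sigma)\,e^{-\sigma(s-s_1)},\qquad \int_\Sigma|dm|\le A.\tag{2.4}$$

The complex measure $m$ is otherwise arbitrary, and we call $\int|dm|$ the amplitude. Given $\beta>0$ and $\gamma\ge0$, the set $\Sigma$ is either a half-line or a quadrant:

$$\Sigma_L=\{{\rm Re}\,\sigma=\gamma,\ {\rm Im}\,\sigma\ge\beta\},\qquad \Sigma_Q=\{{\rm Re}\,\sigma\ge\gamma,\ {\rm Im}\,\sigma\ge\beta\}.$$

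It follows that

$$F(s)=-{\rm Re}\int_\Sigma \frac{dm(\sigma)}{\sigma}\,e^{-\sigma(s-s_1)}.\tag{2.5}$$

For undamped terms the integral in Eq. (2.1) is understood as an Abel limit.

If $\sigma_*$ lies inside $\Sigma_Q$, the quadrant class contains the following terms, and sums of them with finite total amplitude.

- The model (2.3), which is a point mass at $\sigma_*$.
- The model multiplied by $s^{-p}$ or $[\ln(s/\Lambda^2)]^{-p}$, with $p>0$. These factors are Laplace transforms of positive measures, so the amplitude is simply the envelope of the term at $s_1$.
- The model multiplied by growing or complex powers of $s$. Hankel's formula, with a contour around $\sigma_*$, gives these a finite amplitude.
- Higher harmonics $k\sigma_*$, and further trajectories with exponents in $\Sigma_Q$.

### C. Choice of weight function

Define

$$\lambda=\sqrt{\beta^2+\gamma^2},\qquad n=\frac{e^{-\lambda T}}{2\lambda},\qquad r=\sqrt{T^2-t^2}.$$

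For a function $\phi$ on the window, let $\psi(t)=e^{\gamma t}\phi(t)$ and

$$\mathcal L[\phi]=n\Big\{\psi'(T)-\psi'(-T)+\big(\lambda+\tfrac12\beta^2T\big)\big[\psi(T)+\psi(-T)\big]+\int_{-T}^Tdt\,k(t)\,\psi(t)\Big\},\tag{2.6}$$

where, in terms of modified Bessel functions,

$$k(t)=(1+\lambda T)\,\frac{\beta I_1(\beta r)}{r}+\frac{\beta^2T^2I_2(\beta r)}{r^2}.$$

The response of $\mathcal L$ to an exponential is known in closed form. Consider

$$S(T)=\frac12\int_{-T}^Tdt\,I_0(\beta r)\,\psi(t).$$

Differentiating twice at fixed $\psi$ shows that $\mathcal L[\phi]=2n(\lambda S'+S'')$. For $\psi=e^{-zt}$, a standard integral gives $S=\sinh(T\kappa)/\kappa$, with $\kappa=\sqrt{z^2+\beta^2}$. Hence

$$\mathcal L[e^{-\sigma t}]=\frac{f(z)}{\lambda e^{\lambda T}},\qquad f(z)=\lambda\cosh T\kappa+\kappa\sinh T\kappa,\qquad z=\sigma-\gamma.\tag{2.7}$$

At $\sigma=0$ we have $\kappa=\lambda$, so $\mathcal L[1]=1$.

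Our sum rule is $\mathcal L[G]=\mathcal L[P]+\mathcal L[F]$. Its experimental side is

$$\mathcal L[G]=\int_0^{s_2}ds\,w(s)R(s)+n\big[e^{\gamma T}R(s_2)-e^{-\gamma T}R(s_1)\big].\tag{2.8}$$

The weight is $w=1$ below $s_1$, and inside the window it is

$$w=n\big(\lambda+\gamma+\tfrac12\beta^2T\big)e^{\gamma T}+n\int_t^Tdt'\,k(t')\,e^{\gamma t'}.$$

Since the sum rule is a superposition of copies of Eq. (2.1), no condensate of any dimension enters. It escapes the argument of Ref. [7] because $w$ is not a polynomial. The price is that Eq. (2.4) must hold down to $s_1$, just as the model must in Refs. [2,3].

## III. Bounds on duality violations

All three bounds are expressed in terms of

$$\eta=\frac{e^{-(\lambda+\gamma)T}}{\lambda}.\tag{3.1}$$

### A. Upper bound

**Result 1.** *For every DV of the form (2.4),*

$$|\mathcal L[F]|\le\eta A\quad\text{for }\Sigma_L,\qquad |\mathcal L[F]|\le K\eta A\quad\text{for }\Sigma_Q,\tag{3.2}$$

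*where $K=\cosh\big(0.301\,\beta T+\tfrac12\ln3\big)$.*

Equations (2.5) and (2.7) give

$$\mathcal L[F]=-\eta\,{\rm Re}\int dm\,H,\qquad H=\frac{e^{-zT}f(z)}{\sigma},\tag{3.3}$$

so it suffices to bound $|H|$.

On the half-line, $z=iy$ and $\kappa=iv$, with $v=\sqrt{y^2-\beta^2}$. Since $|\sigma|^2=\lambda^2+v^2$,

$$f=\lambda\cos Tv-v\sin Tv=|\sigma|\cos\theta,\qquad \theta(v)=Tv+\arctan(v/\lambda).\tag{3.4}$$

Thus $|H|\le1$, which proves the first bound.

In the quadrant, write $z=x+iy$ and $\kappa=u+iv$, with $x\ge0$, $y\ge\beta$ and $u\ge0$. We need two inequalities. The first is

$$u-x\le0.301\,\beta.\tag{3.5}$$

This is trivial for $u=0$. Otherwise, eliminating $v$ from $\kappa^2=z^2+\beta^2$ gives

$$u^2-x^2=\frac{\beta^2u^2}{u^2+y^2}\le\frac{\beta^2u^2}{u^2+\beta^2}.$$

With $\xi=u/\sqrt{u^2+\beta^2}$ this says $x\ge u\xi$, and so $u-x\le\beta\xi\sqrt{(1-\xi)/(1+\xi)}$. The maximum is at $\xi=(\sqrt5-1)/2$ and equals $0.3003\,\beta$.

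The second inequality is

$$|\lambda+\kappa|^2\le3|\sigma|^2.\tag{3.6}$$

To prove it, let $g=|\beta+\kappa|/|z|$ and $b=\beta^2/|z|^2\le1$. Then $|\beta-\kappa|/|z|=1/g$. From $y\ge\beta$ we have $|\kappa|^4\le|z|^4(1+2b-3b^2)$. The parallelogram law now gives

$$g^2+g^{-2}=\frac{2(\beta^2+|\kappa|^2)}{|z|^2}\le2\big(b+\sqrt{1+2b-3b^2}\big)\le\frac{10}{3}.$$

The last step follows from $(\tfrac53-b)^2-(1+2b-3b^2)=4(b-\tfrac23)^2$. Hence $g^2\le3$. Using Eq. (3.5), $\lambda-\beta\le\gamma$ and $2\beta(\lambda-\beta)\le\gamma^2$, we obtain

$$|\lambda+\kappa|^2=|\beta+\kappa|^2+\gamma^2+2(\lambda-\beta)u\le3|z|^2+2\gamma x+1.301\gamma^2\le3|\sigma|^2.$$

Finally, $f=\tfrac12\big[(\lambda+\kappa)e^{T\kappa}+(\lambda-\kappa)e^{-T\kappa}\big]$, so that

$$|H|\le\tfrac12(M_++M_-),\qquad M_\pm=\frac{|\lambda\pm\kappa|}{|\sigma|}\,e^{(\pm u-x)T}.$$

We have $M_-\le M_+$ and $M_+M_-=e^{-2xT}|z-\gamma|/|z+\gamma|\le1$. If $M_+\le1$, then $|H|\le1$. Otherwise $|H|\le\frac12(M_++1/M_+)$, which increases with $M_+$. Equations (3.5) and (3.6) give $M_+\le\sqrt3\,e^{0.301\beta T}$, and the second bound follows.

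### B. Lower bound

**Result 2.** *Any determination of $C$ from $Y$ on the window, linear or not, has a worst-case error of at least $(\beta/\lambda)\,\eta A$ in either class, even with exact data.*

For $\gamma=0$ the two results coincide on the half-line, and the smallest possible error is exactly $Ae^{-\beta T}/\beta$.

We prove Result 2 by constructing a DV that vanishes on the window but has a non-zero integral above it. Consider the entire function

$$N(z)=\kappa\,(\lambda\sinh T\kappa+\kappa\cosh T\kappa),\qquad N(-\gamma)=\lambda^2e^{\lambda T}.$$

At a zero, either $\kappa=0$ or $e^{2T\kappa}=(\lambda-\kappa)/(\lambda+\kappa)$. Comparing moduli shows that $\kappa$ must be imaginary. There $N=-v|\sigma|\sin\theta$, so the zeros are $z=\pm iy_k$, where

$$\theta(v_k)=k\pi,\qquad y_k=\sqrt{\beta^2+v_k^2},\qquad k=0,1,2,\dots$$

They are simple. With $\sigma_k=\gamma+iy_k$, $\epsilon_0=\frac12$ and $\epsilon_k=1$ for $k\ge1$,

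$$N'(iy_k)=\frac{i(-1)^k\,y_k|\sigma_k|}{\epsilon_k}\Big(T+\frac{\lambda}{|\sigma_k|^2}\Big).$$

Now integrate $e^{-zt}/[(z+\gamma)N(z)]$ around the circles $|z|=j\pi/T$, with $j$ a large integer. On these circles $N=z^2\cosh(Tz)\,[1+O(1/j)]$, and $|\cosh Tz|$ exceeds a fixed multiple of $e^{T|{\rm Re}\,z|}$. For $|t|\le T$ the integrand is therefore $O(j^{-3})$, and the residues sum to zero. This yields

$$1=\lambda e^{\lambda T}\,{\rm Re}\sum_{k\ge0}i(-1)^k\,p_k\,\frac{|\sigma_k|}{y_k}\,\frac{e^{-\sigma_kt}}{\sigma_k},\qquad p_k=\frac{2\epsilon_k\lambda}{T|\sigma_k|^2+\lambda}.\tag{3.7}$$

Since $p_k=O(k^{-2})$, the series and its first derivative converge uniformly, and we may apply $\mathcal L$ term by term. Using $f(iy_k)=(-1)^k|\sigma_k|$ and ${\rm Re}(i/\sigma_k)=y_k/|\sigma_k|^2$, we find

$$\sum_{k\ge0}p_k=1.\tag{3.8}$$

The right-hand side of Eq. (3.7) defines a function $F_0$ for all $s\ge s_1$. It has the form (2.5) on $\Sigma_L$ and equals one on the window. Its amplitude is

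$$\frac1\eta\sum_kp_k\frac{|\sigma_k|}{y_k}\le\frac{\lambda}{\beta\eta}.$$

Set $\Delta=(\beta/\lambda)\eta A$. The pairs $(C+\Delta,\,-\Delta F_0)$ and $(C-\Delta,\,+\Delta F_0)$ both satisfy Eq. (2.4) and give the same $Y$. Any determination is wrong by at least $\Delta$ for one of them, which proves the result.

For $A\le1$ both spectral functions are positive above $s_1$. Adding FESRs with higher polynomial weights does not separate them, as long as the condensates those weights introduce are left free.

### C. Comparison with fits

Consider a procedure with two properties. It returns the correct $C$ whenever Eq. (2.3) holds exactly, for parameters near a given set. It also depends Lipschitz-continuously on $Y$ and $Y'$ near that point. A non-degenerate least-squares fit has both properties, whatever covariance matrix it uses.

**Result 3.** *Suppose that $2\beta_*^2\le y_0^2+y_1^2$. Then there are corrections to Eq. (2.3), supported on $\Sigma_L$ and of small amplitude $A'$, that shift the output of any such procedure by at least $\Gamma\eta A'+O(A'^2)$, where*

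$$\Gamma=\frac\beta\lambda\,\frac{|\sigma_0\sigma_1|^2}{|\sigma_*|^4\,(1-p_0-p_1)}.\tag{3.9}$$

To see this, let $z_*=\sigma_*-\gamma$ and repeat the contour argument with $N$ replaced by $Nq$, where

$$q(z)=\frac{(z-z_*)^2(z-\bar z_*)^2}{(z^2+y_0^2)(z^2+y_1^2)}.$$

The terms $k=0,1$ of Eq. (3.7) disappear, and double poles appear at $z_*$ and $\bar z_*$. On the window we get

$$1=F_1(t)+{\rm Re}\big[(a_0+a_1t)e^{-\sigma_*t}\big],\tag{3.10}$$

with constants $a_0$ and $a_1$. The function $F_1$ consists of the terms $k\ge2$ of Eq. (3.7), each multiplied by $q(-\gamma)/q(iy_k)$.

We have $q(-\gamma)=|\sigma_*|^4/|\sigma_0\sigma_1|^2$. For $k\ge2$,

$$|q(iy_k)|\ge\frac{(y_k^2-\beta_*^2)^2}{(y_k^2-y_0^2)(y_k^2-y_1^2)}\ge1,$$

by the hypothesis and the inequality between arithmetic and geometric means. With Eq. (3.8), the amplitude of $F_1$ is therefore at most $1/(\Gamma\eta)$.

The last term in Eq. (3.10) is a first-order variation of the four parameters of the model. Adding $\varepsilon F_1$ to the model is thus equivalent, on the window and up to $O(\varepsilon^2)$, to shifting those parameters and replacing $C$ by $C+\varepsilon$. The procedure returns $C+\varepsilon+O(\varepsilon^2)$, while $A'\le\varepsilon/(\Gamma\eta)$. This proves the result.

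The same correction shifts $\mathcal L[Y]$ by at most $\eta A'$. The fit does keep one advantage: it has no bias if the model is exact, whereas $\mathcal L$ leaves a residual given by Eq. (3.3).

## IV. Data

We use the spectral function and the moments tabulated in Ref. [2]. All numbers below were obtained by hand from those tables. From here on, dimensionful quantities are given in units of the appropriate power of GeV.

The published moment $I^{(w_0)}=0.03137$ at $s=1.5154$ gives $G=1.8767$. We continue $G$ to other values of $s$ by integrating the linearly interpolated spectral function. As a check, this gives $G(2.882)=3.3589$, while the published moment at that point corresponds to $3.3587$.

We take $s_2=2.882$, since moments and their errors are published there and the one remaining point is poorly measured. We take $s_1=1.4251$, the lowest value at which the fits of Ref. [2] have $p$ values above 45%.

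## V. The strong coupling

We first reduce the perturbative side to the form (2.2), then evaluate the sum rule, and finally discuss the errors.

### A. Strategy

We use fixed-order perturbation theory with four-loop running and $c_{51}=283\pm142$, as in Refs. [2,3]. With $a=\alpha_s(s)/\pi$,

$$P(s)=s\big[1+a+3.890a^2+11.22a^3+10.04a^4+(c_{51}-429.1)a^5\big].\tag{5.1}$$

For $\alpha_s(m_\tau)=0.3077$ this gives:

| $s$ | 1.242 | 1.465 | 1.734 | 2.059 | 2.452 | 2.928 |
|---|---|---|---|---|---|---|
| $P-s$ | 0.2809 | 0.3013 | 0.3266 | 0.3574 | 0.3943 | 0.4383 |

These values agree with $P=0.1640+1.0938\,s$ to within $0.0005$.

Since $P$ is homogeneous of degree one in $s$ and $\Lambda^2$, we have $\partial P/\partial\ln\Lambda^2=P-sP'$. This is constant across the window to within about 5%, so the departure from Eq. (2.2) is far below the experimental errors. With $d\ln\Lambda^2/d\alpha_s(m_\tau)=11.92$ we obtain

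$$Y=G-1.0938\,s,\qquad C=0.1640+1.96\,[\alpha_s(m_\tau)-0.3077].\tag{5.2}$$

We choose $\beta=3.5$ and $\gamma=0.4$, so that $\Sigma_Q$ contains the $1\sigma$ ranges of $\beta_*$ and $\gamma_*$. Then

$$T=0.72845,\qquad\lambda=3.5228,\qquad\eta=0.01630,\qquad K=2.00.\tag{5.3}$$

### B. Results

Applying Simpson's rule to Eq. (2.6) gives

$$\mathcal L[Y]=\sum_j\ell_j\,Y(s_j)+0.01459\,Y'(s_2)-0.00815\,Y'(s_1),$$

with $Y'(s_1)=-0.496$ and $Y'(s_2)=-0.146$. The other inputs are in Table I. The coefficients $\ell_j$ sum to one within $10^{-4}$, which checks the quadrature.

**Table I.** Evaluation of the sum rule. The weight at the two ends is the limit from inside the window.

| $s_j$ | $G$ | $Y$ | $\ell_j$ | $w$ |
|---|---|---|---|---|
| 1.4251 | 1.8235 | 0.2647 | 0.0775 | 0.938 |
| 1.6072 | 1.9333 | 0.1754 | 0.0918 | 0.880 |
| 1.7893 | 2.0595 | 0.1024 | 0.0604 | 0.800 |
| 1.9714 | 2.2273 | 0.0710 | 0.1461 | 0.700 |
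| 2.1536 | 2.4429 | 0.0874 | 0.0816 | 0.583 |
| 2.3357 | 2.6846 | 0.1299 | 0.1691 | 0.458 |
| 2.5178 | 2.9352 | 0.1813 | 0.0809 | 0.333 |
| 2.6999 | 3.1653 | 0.2122 | 0.1420 | 0.218 |
| 2.8820 | 3.3589 | 0.2066 | 0.1505 | 0.122 |

We find $\mathcal L[Y]=0.1601$, which corresponds to $\alpha_s(m_\tau)=0.3057$. No parameter has been fitted.

Table II repeats the calculation for two other values of $s_1$. Over this range the fit of Ref. [2] moves by $0.018$, while the sum rule moves by $0.003$.

**Table II.** Dependence on the lower end of the window. The fits use data up to $s=3.057$.

| $s_1$ | $\mathcal L[Y]$ | $\alpha_s(m_\tau)$, this work | $\alpha_s(m_\tau)$, fit [2] |
|---|---|---|---|
| 1.3246 | 0.1639 | 0.3076 | 0.3263 |
| 1.4251 | 0.1601 | 0.3057 | 0.3149 |
| 1.5490 | 0.1571 | 0.3042 | 0.3085 |

### C. Analysis

The covariance matrix is not printed in Ref. [2], so we bound the experimental error with the triangle inequality, which holds for any correlations. Let $w_2(y)=1-y^2$ for $y\le1$ and zero otherwise, and write

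$$w(s)=1.3\,w_2(s/2.882)-0.3\,w_2(s/1.5154)+\hat w(s).$$

In our normalization, the published errors on the two $w_2$ integrals are $0.0091$ and $0.0060$.

The remainder $\hat w$ equals $0.026s^2$ below $s_1$ and stays below $0.03$ in magnitude from $s_1$ to $2.5$. It then rises to $0.057$ and $0.122$ at the last two data points. Summing $|\hat w|$ against the non-inflated errors of the individual points gives $0.0036$. The two endpoint terms of Eq. (2.8) add at most $0.0021$.

Up to the rounding of the published errors, the standard deviation of $\mathcal L[Y]$ is therefore at most

$$1.3\times0.0091+0.3\times0.0060+0.0036+0.0021<0.020.$$

This corresponds to $0.010$ in $\alpha_s$.

For the perturbative error we vary $c_{51}$ by $\pm142$. Since $\mathcal L[sa^5]=3.5\times10^{-5}$, this changes $\alpha_s$ by $0.0025$. The DV error is bounded by $K\eta A/1.96$. Altogether,

$$\boxed{\alpha_s(m_\tau)=0.306\pm0.010_{\rm exp}\pm0.003_{\rm pert}\pm0.017\,A}\qquad(n_f=3,\ \text{FOPT}),\tag{5.4}$$

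for every DV in the quadrant class. For the half-line class the last term is $0.0083A$, and Result 2 shows that it cannot be lowered by more than 0.7% on this window.

The fitted model has $A=0.52$. Taking $A=0.6$ gives a worst-case DV error of $0.010$. The actual effect can be much smaller: by Eq. (3.3), the model with its central parameters contributes only $-0.0017$ to $\mathcal L[Y]$, or $-0.0008$ to $\alpha_s$.

To compare with the fits we evaluate Eq. (3.9) at the central value of $\sigma_*$. On our window, $y_1=4.80$, $p_0=0.280$ and $p_1=0.345$. The hypothesis of Result 3 holds, and $\Gamma=3.5$. On the window $[1.549,\,3.057]$ of Ref. [2], one finds $\Gamma=3.3$ and $K=2.05$. On either window, the worst-case sensitivity of a fit to corrections to the model exceeds that of the sum rule by a factor of at least 3.2 on the half-line, and at least 1.6 on the quadrant.

Three limitations should be kept in mind.

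- The values of $A$, $\beta$ and $\gamma$ are assumptions. Result 2 shows that some bound on $A$ is unavoidable. A fit with $\alpha_s(m_\tau)$ fixed at $0.317$ gives $\beta_*=3.21$ [15], and lowering $\beta$ to $3.2$ would raise our DV bound by about 30%.
- The data precede the update of the $\pi^-3\pi^0$ branching fraction, which lowered the central value and increased the error in Ref. [3]. Equation (5.4) should therefore be compared with Ref. [2], and does not replace the value of Ref. [3].
- The logarithmic corrections to the condensates, neglected in Eq. (2.1), are not covered by our bounds.

## VI. Conclusion

We have extended the determination of $\alpha_s$ in Refs. [2,3] from a four-parameter model of DVs to an infinite-dimensional class. The class includes power and logarithmic corrections, harmonics and additional trajectories. The sum rule (2.8) has no condensates, requires no fit, and has a proven DV error.

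That error is optimal to within 1% for DVs with a common damping, and to within about a factor of two for the full class. Fits of the standard model are provably more sensitive to corrections to it. On the published data, the new result also varies five times less than the fit as the lower end of the window is changed.

We have not reduced the total quoted uncertainty. Equation (5.4) agrees with the earlier values, with a larger error that covers far more general DVs. Its experimental part is only an upper bound, and a single linear propagation of the covariance matrix of Ref. [3] would give the exact error for the current data. Because $\eta$ falls exponentially with the length of the window, isovector electroproduction data above $m_\tau^2$ would further reduce the DV bound.
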